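# A short proof of Rosenberg's integral test for the frog model with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg proved that the Brownian frog model with leftward drift $\lambda$ and nondecreasing Poisson intensity $f\not\equiv0$ is transient if and only if $\int_0^\infty fe^{-f/(2\lambda)}=\infty$. We prove this with two first-moment computations. Each frog is replaced by the interval it explores to its right. Counting left endpoints gives one direction. Counting right endpoints and applying Jensen's inequality gives the other, without using monotonicity. The same method proves Rosenberg's theorem on $\mathbb Z$.

## 1. The theorem and previous work

Fix $\lambda>0$ and a locally integrable function $f:[0,\infty)\to[0,\infty)$. Sleeping frogs are placed at the points of a Poisson process with intensity $f$, and one active frog is placed at $0$. Active frogs move as independent Brownian motions with drift $-\lambda$, and they wake every sleeping frog they hit. Let $\theta$ be the probability that infinitely many different frogs hit the origin. The model is *transient* if $\theta=0$. Put
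$$I=\int_0^\infty f(t)\,e^{-f(t)/(2\lambda)}\,dt .$$

**Theorem 1** (Rosenberg [7, Theorem 1.1]). *Let $f$ be nondecreasing and not identically zero. The model is transient if and only if $I=\infty$.*

The only earlier proof I know is the one in [7]. It encodes the frogs by a time-inhomogeneous birth–death process and proves a zero–one dichotomy for the returns to $0$ of a second such process. It then compares the expected number of returns with $I$, using a differential equation and a change of variables. Rosenberg's later paper [8] applies the same probabilistic scheme to more general models on $\mathbb Z$.

**What is new.** We give a shorter proof, which uses no auxiliary Markov process, no zero–one dichotomy and no differential equation. It yields the following slightly stronger statement.

**Theorem 2.**

*(a) If $f$ is nondecreasing and not identically zero, then $\theta\le 1/I$, where $1/\infty=0$.*

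*(b) If $f$ is locally integrable, not necessarily monotone, and $\int_0^\infty(1+f)\,e^{-f/(2\lambda)}<\infty$, then $\theta>0$.*

Theorem 2 contains Theorem 1. If $I=\infty$, then (a) gives $\theta=0$. If $I<\infty$, then (b) applies, because a nonzero nondecreasing $f$ is eventually bounded below by a positive constant.

**Credit.** Covering a line by Poisson intervals goes back to Mandelbrot [6] and Shepp [9], and counting uncovered endpoints is a standard device in coverage problems [3]. Related one-dimensional reductions appear in [1, 2, 4, 10]. The function $m$ below, the bound $m\le f$ and the comparison of $f$ with its shifts are from [7], and our proof of (a) is a last-exit version of the argument there. The main new step is the use of right endpoints together with convexity in (b). No result from these papers is assumed.

## 2. Frogs as intervals

Multiply lengths by $2\lambda$ and times by $4\lambda^2$. The drift becomes $-\frac12$ and the intensity becomes $x\mapsto f(x/(2\lambda))/(2\lambda)$. This preserves $\theta$, $I$ and the hypothesis of (b). So assume $\lambda=\frac12$, and set $f=0$ on $(-\infty,0)$.

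Give each frog in advance the path it will follow if woken. Its maximal displacement to the right is distributed as $R=\max_{s\ge0}(B_s-s/2)$, which is exponential with mean $1$. If a frog starts at $x$ and has maximal displacement $r$, we say that it *covers* $[x,x+r)$, and we call $x+r$ its *tip*. These terms apply whether or not the frog is ever woken. A *sleeper* is any frog other than the initial one, and $R_0$ denotes the tip of the initial frog.

Paths are continuous and tend to $-\infty$, so every woken frog hits the origin. Thus $\theta$ is the probability that infinitely many frogs wake. We make two observations.

* If some $t\ge0$ is uncovered, then no frog starting in $[0,t]$ goes beyond $t$. So only the finitely many frogs in $[0,t]$ can wake.
* If only finitely many frogs wake, let $b\ge R_0$ be the largest of their tips. All of $[0,b]$ is visited, so every frog starting there wakes and has tip at most $b$. Hence $b$ is uncovered.

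Therefore
$$\theta=\mathbb P\big(\text{the frogs cover }[0,\infty)\big),\tag{1}$$
and
$$\text{if only finitely many frogs wake, then some tip }b\ge R_0\text{ is uncovered.}\tag{2}$$

The pairs $(x,r)$ of the sleepers form a Poisson process $\Pi$ on $(0,\infty)^2$, independent of $R_0$, with intensity $\nu(dx\,dr)=f(x)e^{-r}\,dx\,dr$. For fixed $t\ge0$, the number of sleepers covering $t$ is Poisson with mean
$$m(t)=\int_0^t f(x)\,e^{-(t-x)}\,dx=\mathbb E f(t-R).\tag{3}$$
So with probability $e^{-m(t)}$ no sleeper covers $t$. Including or excluding endpoints of the intervals does not change this probability.

We compute first moments with the standard Mecke formula [5, Chapter 4]: for measurable $F\ge0$,
$$\mathbb E\sum_{z\in\Pi}F(z,\Pi\setminus\{z\})=\int\mathbb E F(z,\Pi)\,\nu(dz).\tag{4}$$
In words, given a sleeper at $z$, the other sleepers have the law of $\Pi$.

## 3. Proof of Theorem 2

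### (a) Count left endpoints

Call a sleeper at $x$ a *founder* if

1. every sleeper starting to the left of $x$ has tip less than $x$, and
2. the sleepers starting in $[x,\infty)$ cover $[x,\infty)$.

There is at most one founder. Indeed, suppose $x<y$ were both founders. Only finitely many sleepers start to the left of $y$, so by condition 1 for $y$ no sleeper covers the points just to the left of $y$. This contradicts condition 2 for $x$.

Now add to $\Pi$ a sleeper at a fixed point $x$, with an independent exponential displacement. Conditions 1 and 2 for this sleeper are independent, since they concern disjoint sets of starting points. Condition 1 has probability $e^{-m(x)}$, which is at least $e^{-f(x)}$ by (3) and monotonicity.

By (1), the probability of condition 2 is the value of $\theta$ for the intensity $f(x+\cdot)$. This is at least $\theta$, because $f(x+\cdot)\ge f$ and raising the intensity only adds intervals. So (4) gives
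$$1\ \ge\ \mathbb E[\text{number of founders}]\ \ge\ \int_0^\infty f(x)\,e^{-f(x)}\,\theta\,dx .$$
Hence $\theta\le1/I$. $\qquad\blacksquare$

### (b) Count right endpoints

Fix $T>0$. By (4) and (3), the expected number of sleepers whose tip exceeds $T$ and is covered by no other sleeper is
$$\int_T^\infty\!\!\int_0^t f(x)\,e^{-(t-x)}\,e^{-m(t)}\,dx\,dt=\int_T^\infty m(t)\,e^{-m(t)}\,dt .$$
Conditioning on $R_0>T$ does not affect the sleepers, and gives $R_0$ the density $e^{-(t-T)}\le1$ on $(T,\infty)$. The tip $R_0$ is then uncovered with probability at most $\int_T^\infty e^{-m(t)}\,dt$. By (2) and a union bound,
$$\mathbb P(\text{only finitely many frogs wake}\mid R_0>T)\ \le\ \int_T^\infty\big(1+m(t)\big)\,e^{-m(t)}\,dt.\tag{5}$$

The function $\psi(u)=(2+u)e^{-u}$ is convex on $[0,\infty)$, since $\psi''(u)=ue^{-u}$. By (3), Jensen's inequality and Tonelli's theorem,
$$\int_0^\infty\psi(m(t))\,dt\ \le\ \mathbb E\int_0^\infty\psi(f(t-R))\,dt\ =\ \psi(0)\,\mathbb ER+\int_0^\infty\psi(f(x))\,dx\ <\ \infty .$$
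So the right side of (5) is at most $\frac12$ for large $T$. For such $T$ we get $\theta\ge\frac12\,\mathbb P(R_0>T)>0$. $\qquad\blacksquare$

This completes the proof of Theorem 2, and hence of Theorem 1.

## 4. Where the simplification comes from

The proof in [7] uses a single count for both directions. In our language it is the number of sleepers not reached by any frog from their left, and its mean is essentially $\int fe^{-m}$. This choice creates a difficulty in each direction.

* **When $I=\infty$,** the count has infinite mean, and one must still show that it is almost surely infinite. This takes a restart argument and a geometric tail bound [7, Proposition 2.4]. The number of founders is at most one, so its mean bounds $\theta$ directly.
* **When $I<\infty$,** the integrand $fe^{-m}$ mixes $f$ with its average $m$, and the inequality $m\le f$ points the wrong way. Comparing the two integrals is the longest step of the original proof [7, Proposition 2.5]. Tips, however, have intensity $m$ rather than $f$, so counting them gives $me^{-m}$. This is the function $ue^{-u}$ of the theorem evaluated at an average of $f$, and Jensen's inequality for a convex majorant finishes the proof.

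The converse of Theorem 2(b) fails without monotonicity, as [7, Example 4.1] shows.

## 5. The model on $\mathbb Z$

The companion theorem of [7] follows in the same way, without the Mecke formula. Place independent Poisson$(f(j))$ numbers of sleepers at the sites $j\ge1$, and one active frog at $0$. Active frogs step left with probability $p\in(\frac12,1)$ and right with probability $1-p$.

**Theorem 3** (Rosenberg [7, Theorem 1.2]). *Let $f$ be nondecreasing and not identically zero, and put $g=\frac{1-p}{2p-1}f$. The model on $\mathbb Z$ is transient if and only if $\sum_{j\ge1}e^{-g(j)}=\infty$.*

*Proof.* Put $\rho=(1-p)/p$, so that $g=\frac{\rho}{1-\rho}f$, and set $f(j)=g(j)=0$ for $j\le0$. By gambler's ruin, the maximal displacement $R$ satisfies $\mathbb P(R\ge k)=\rho^k$ for integers $k\ge0$.

Identity (1) holds as before, with nearest-neighbour steps in place of continuity. All endpoints are integers, so only the integers need to be covered. The number of sleepers covering $j$ is Poisson with mean
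$$m(j)=\sum_{k\ge0}\rho^{k+1}f(j-k)=\mathbb E\,g(j-R)\le g(j).$$

Suppose the series diverges. For $j\ge1$, let $A_j$ be the event that no sleeper covers $j$ and that the sleepers starting in $[j+1,\infty)$ cover $[j+1,\infty)$. The events $A_j$ are disjoint, and the two requirements defining $A_j$ are independent. Given that site $j+1$ is occupied, the second has probability at least $\theta$, because $f(j+1+\cdot)\ge f$. Hence
$$1\ \ge\ \sum_{j\ge1}\mathbb P(A_j)\ \ge\ \sum_{j\ge1}e^{-g(j)}\big(1-e^{-f(j+1)}\big)\,\theta .$$
The factor $1-e^{-f(j+1)}$ is eventually bounded below by a positive constant, so $\theta=0$.

Suppose the series converges. By Jensen's inequality,
$$\sum_{j\ge1}e^{-m(j)}\ \le\ \mathbb E\sum_{j\ge1}e^{-g(j-R)}\ =\ \mathbb ER+\sum_{j\ge1}e^{-g(j)}\ <\ \infty .$$
Choose an integer $T\ge1$ with $\sum_{j\ge T}e^{-m(j)}\le\frac12$. The sleepers cover $[T,\infty)$ with probability at least $\frac12$. Independently, the initial frog covers $[0,T)$ with probability $\rho^T$. So $\theta\ge\rho^T/2>0$. $\qquad\blacksquare$

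As on $\mathbb R$, the convergent case does not use monotonicity.
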